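# No Sharp Onset Temperature in the Three-Dimensional Heisenberg Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the inherent structures of the three-dimensional Heisenberg spin glass depend on the temperature $T$ from which the system is quenched. Simulations found an onset temperature above which the quench seems to erase all memory, and left open whether it marks a transition or a crossover. We prove that there is no memoryless regime. Inherent structures reached from any two temperatures have different local energies, and a single one of them tells the two temperatures apart with exponentially small error. Chiral memory of the initial state survives at every $T$. The bounds are uniform in system size and minimization time, and hold for gradient flow, Gauss-Seidel and Successive Overrelaxation. For comparison, we compute the lowest energy that a stable algorithm can reach from an equilibrium configuration of the mixed $p$-spin model. There the high-temperature plateau is exact and never ends above the dynamical temperature.

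## 1 Introduction

A glassy system quenched to zero temperature stops in a local minimum of the energy, called an inherent structure (IS). In supercooled liquids the IS energy is nearly flat when the initial temperature $T$ is high, and drops below an onset temperature $T_\mathrm{o}$ [1]. In the theory of the pure $p$-spin model this onset is sharp and coincides with the dynamical temperature $T_\mathrm{d}$ [2].

Baity-Jesi and Martín-Mayor [3] observed an onset in the three-dimensional Heisenberg spin glass, well above its critical temperature. At high $T$ their IS energy is almost constant, and the overlap between the IS and the initial configuration appears to vanish. They read this as a transition or crossover out of a regime with no memory, and proposed the mixed $p$-spin model as its mean-field counterpart.

Whether such a regime exists has remained unclear. Numerical solutions of mixed $p$-spin dynamics indicated a finite $T_\mathrm{o}>T_\mathrm{d}$ [4]. Later numerical work on these models [5] and on mean-field soft spheres [6] pointed to $T_\mathrm{o}=\infty$. A recent asymptotic solution instead loses memory of a random start, and leaves finite initial temperatures open [7]. The dynamical equations for equilibrium initial conditions have been derived rigorously, but on finite time intervals [8].

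In finite dimensions the closest theorems are those of Newman and Stein [9]. For Ising spins quenched from $T=\infty$, they proved blocking, dependence on the initial state, and a final energy above the ground state. Their arguments use the discreteness of the spins. Continuous spins respond to every perturbation, and a cluster of them can exchange energy with its surroundings for an unlimited time.

Here we prove that the model and algorithm of Ref. [3] have no memoryless regime. As in Griffiths' work [10], the proof uses rare arrangements of the couplings. We construct one that hosts a two-level system, and show that the quench freezes it with the Boltzmann weights of the initial temperature. The idea that frustration gives vector spins chiral two-level systems is due to Villain [11]. We also extend the algorithmic threshold of the mixed $p$-spin model [12, 13] to equilibrium initial conditions.

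Section 2 defines the observables. Section 3 describes the minimizers and the traps. The theorems are proved in Sec. 4, and their scope is discussed in Sec. 5.

## 2 Model and Observables

Unit vectors $\vec s_i\in\mathbb R^3$ sit on a periodic cubic lattice of $N=L^3$ sites, $L\ge12$, with energy

$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\,\vec s_i\cdot\vec s_j .$$

The $J_{ij}$ are independent standard Gaussians. The extra factor $1/3$ in Ref. [3] only rescales energy and temperature. The local field and the chirality along direction $\mu$ are

$$\vec h_i=\sum_jJ_{ij}\vec s_j,\qquad \kappa_i^\mu=\vec s_{i-\mu}\cdot(\vec s_i\times\vec s_{i+\mu}).$$

The initial configuration is drawn from the Gibbs measure at $T=1/\beta\in(0,\infty]$. A star marks the output of the minimizer. Brackets $\langle\cdots\rangle_T$ average over the initial configuration and any randomness of the minimizer, and an overline averages over the couplings.

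The IS and ground-state energies are $E_\mathrm{IS}(T)=\overline{\langle\mathcal H^*\rangle_T}/N$ and $E_\mathrm{GS}=\overline{\min\mathcal H}/N$. The mean IS energy of a bond is $-J_{ij}\Gamma_{ij}(T)$, where $\Gamma_{ij}(T)=\langle\vec s_i^{\,*}\cdot\vec s_j^{\,*}\rangle_T$. Two temperatures are compared through

$$D(T,T')=\frac1{3N}\sum_{\langle i,j\rangle}\overline{\big[\Gamma_{ij}(T)-\Gamma_{ij}(T')\big]^2}.$$

This equals $q_\mathrm{link}(T,T)+q_\mathrm{link}(T',T')-2q_\mathrm{link}(T,T')$, where $q_\mathrm{link}$ is the mean link overlap between two independently generated ISs.

Memory of the initial configuration is measured by the local thermoremanent overlap and its mean square,

$$m_i^\mu(T)=\langle\kappa_i^\mu(0)\,\kappa_i^{\mu*}\rangle_T,\qquad M(T)=\frac1{3N}\sum_{i,\mu}\overline{m_i^\mu(T)^2}.$$

We also use the persistence $\Pi(T)$, the mean fraction of chiralities that never change sign during the quench.

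By a *sharp onset* we mean a finite temperature above which the law of the IS does not depend on $T$, or above which the IS is locally independent of the initial state. The first property forces $D=0$. The second forces $M=0$, because $\langle\kappa_i^\mu(0)\rangle_T=0$ by the symmetry $\vec s\to-\vec s$.

## 3 Inherent Structures

**Descents.** Fix $\gamma\in(0,1/2]$. A *descent* is a sequence of sweeps, each of which updates every spin once. An update $\vec s\to\vec s\,'$ of a spin at angle $\theta$ from its field must satisfy

$$\vec h\cdot(\vec s\,'-\vec s)\ \ge\ \gamma\,|\vec h|\sin^2\theta. \tag{1}$$

The order and the updates are otherwise arbitrary. They may be random, and may depend on the couplings, the whole history, and even on $T$. We also count the gradient flow $d\vec s_i/dt=\vec h_i-(\vec h_i\cdot\vec s_i)\vec s_i$ as a descent. The output may be the configuration at any stopping time, or any limit point as $t\to\infty$.

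Successive Overrelaxation (SOR) [3] takes $\vec s\,'$ along $\vec h/|\vec h|+\lambda\vec s^{\,\mathrm{OR}}$, where $\vec s^{\,\mathrm{OR}}$ is the reflection of $\vec s$ about the field axis. For $\sin\theta\ne0$, the cosine of the new angle is $F(1/\lambda)$, where

$$F(u)=\frac{u+\cos\theta}{\sqrt{1+2u\cos\theta+u^2}},\qquad F'(u)=\frac{\sin^2\theta}{(1+2u\cos\theta+u^2)^{3/2}}\ge\frac{\sin^2\theta}{(1+u)^3}.$$

Integrating from $0$ to $1/\lambda$ gives (1) with

$$\gamma=\frac{2\lambda+1}{2(\lambda+1)^2}.$$

The case $\sin\theta=0$ is immediate. Hence SOR is a descent for every finite $\lambda$, including Gauss-Seidel ($\lambda=0$) and the value $\lambda=300$ used in Ref. [3].

**The cell.** The cell $B$ is a set of 68 sites, made of four rows and five rings.

- Row $y$, for $y=1,\dots,4$, consists of the sites $(x,y,0)$ with $1\le x\le10$.
- Ring $k$, for $k=1,\dots,5$, belongs to the $k$-th pair $(y,y')$ in the list $(1,2),(1,3),(2,3),(1,4),(2,4)$. It is the perimeter of the rectangle $\{2k-1,2k\}\times\{y,\dots,y'\}\times\{1\}$, and has length $\ell=2(y'-y+1)$. Its sites are numbered cyclically from $0$ at $(2k-1,y,1)$, so that site $\ell/2$ is $(2k,y',1)$.

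We assign template couplings $\hat J$ to the bonds that touch $B$. They are $+1$ along rows and rings, except that the bond $(\ell-1,0)$ of each ring is $-1$. They are $+1$ on the vertical bonds joining ring sites $0$ and $\ell/2$ to rows $y$ and $y'$. All the others are zero.

Let $U\ge0$ be the template energy minus its minimum, and let $\hat h_i=\sum_j\hat J_{ij}\vec s_j$, so that $|\hat h_i|\le3$. Let $\kappa$ be the chirality of the sites $(1,1,0),(1,2,0),(1,3,0)$. We call the bond between $(1,3,0)$ and $(1,4,0)$ the *probe*, and write $\sigma$ for the scalar product of its two spins.

**Lemma 1.** *On $\{U=0\}$ we have $|\kappa|=|\sigma|=1$ and $\hat h_i\cdot\vec s_i\ge1$ for all $i\in B$. There is an involution that preserves $U$ and the uniform measure and reverses $\sigma$.*

*Proof.* The energy of a ring is $-\sum_{j=0}^{\ell-1}\vec s_j\cdot\vec s_{j+1}$, with $\vec s_\ell=-\vec s_0$. Expanding in antiperiodic Fourier modes shows that it is at least $-\ell\cos(\pi/\ell)$, with equality exactly when

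$$\vec s_j=\vec s_0\cos(\pi j/\ell)+\vec s_{\ell/2}\sin(\pi j/\ell).$$

Since $\ell\ge4$, these are all unit vectors exactly when $\vec s_0\perp\vec s_{\ell/2}$.

Rows, rings and vertical bonds can therefore be minimized simultaneously. At $U=0$ the rows are aligned along four vectors $\vec u,\vec v,\vec w,\vec w'$. The five rings impose $\vec u\perp\vec v$ and $\vec w,\vec w'\in\{\pm\vec u\times\vec v\}$. This gives $|\kappa|=|\sigma|=1$. The product $\hat h_i\cdot\vec s_i$ is at least $1$ on a row and at least $2\cos(\pi/4)$ on a ring.

For the involution, reverse row 4, and on the two rings attached to it replace $\vec s_j$ by $-\vec s_{\ell-j}$ for $1\le j<\ell$. This permutes the terms of the ring energy, fixes $\vec s_0$ and reverses $\vec s_{\ell/2}$. ∎

**Traps.** The energy of a cell need not decrease during a descent, since the rest of the system does work on it. The next lemma shows that the dissipation in (1) always compensates for this work.

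**Lemma 2.** *For each $\eta\in(0,1/2]$ there are $\delta,b>0$ with the following property. Suppose that for some $K>0$*

$$|\vec h_i/K-\hat h_i|\le b\gamma\qquad\text{for all } i\in B \text{ and all configurations.} \tag{2}$$

*Then along any descent started in $\Omega=\{U\le\delta\}$, both $\kappa$ and $\sigma$ keep their signs and have modulus at least $1-\eta$ at all times.*

*Proof.* By Lemma 1 and compactness, for small $\delta$ we have $|\kappa|,|\sigma|\ge1-\eta$ and $\hat h_i\cdot\vec s_i\ge1/2$ on $\{U\le2\delta\}$. By Sard's theorem we can take $\delta$ to be a regular value of $U$. Then there are $a\in(0,\delta)$ and $g_0>0$ such that the gradient on the product of spheres satisfies $|\nabla U|\ge g_0$ whenever $\delta-a\le U\le\delta$. Put $e=b\gamma$, and take $b\le\min(1/4,\,a/136)$.

*One update.* Suppose spin $i\in B$ is updated while $U\le2\delta$. Let $\vec g=\vec h_i/K$ and $\tau_i=|\vec g|\sin\theta$. By (2), $\vec g\cdot\vec s_i\ge1/4$ and $|\vec g|\le4$. By (1), the new spin lies in the cap of angular radius $\theta<\pi/2$ around $\vec g$. Hence

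$$|\vec s_i^{\,\prime}-\vec s_i|\le2\sin\theta\le8\tau_i .$$

Using (1) and (2) again,

$$\Delta U=-\hat h_i\cdot(\vec s_i^{\,\prime}-\vec s_i)\le-\frac\gamma4\tau_i^2+8e\tau_i\le-\frac\gamma8\tau_i^2+\frac{128e^2}{\gamma}. \tag{3}$$

The short arc from $\vec s_i$ to $\vec s_i^{\,\prime}$ stays in the cap, so along it $U$ rises by at most $2e$.

*One sweep.* Let a sweep start in $\Omega$. Updates outside $B$ do not change $U$. Along all 68 arcs we thus have $U\le\delta+136e\le2\delta$, so $\kappa$ and $\sigma$ cannot change sign. It remains to show that the sweep ends in $\Omega$. This is clear if it starts with $U\le\delta-a$.

Otherwise $|\nabla U|\ge g_0$ at the start. Before its own update spin $i$ has not moved, and $\hat h_i$ has changed by at most $8\sum_{j\in B}\tau_j$. The initial gradient therefore satisfies $|\nabla_iU|\le\tau_i+e+8\sum_j\tau_j$. Squaring and summing gives $g_0^2\le C_1(e^2+\sum_j\tau_j^2)$. Summing (3) now yields

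$$\Delta U_\mathrm{sweep}\le-\gamma\Big(\frac{g_0^2}{8C_1}-C_2b^2\Big),$$

where $C_1,C_2$ are absolute constants. This is negative for small $b$, and induction on the sweeps proves the claim.

*Gradient flow.* Here $dU/dt\le-K|\nabla U|\,(|\nabla U|-\sqrt{68}\,e)$. For small $b$ this is negative on $\{U=\delta\}$, so the flow never leaves $\Omega$. ∎

We call $\Omega$ a trap of accuracy $\eta$. We write $\Omega^\pm=\Omega\cap\{\pm\sigma>0\}$, and $v>0$ for the uniform probability of $\Omega$.

**Good cells.** Let $0\le I\le K$ and $0<\varepsilon\le K$. A translate of $B$ is *$(K,I,\varepsilon)$-good* if its probe coupling is within $\varepsilon$ of $I$, and every other coupling touching it is within $\varepsilon$ of $K\hat J$. At most $n=408$ bonds touch $B$, so a given translate is good with probability

$$\rho\ \ge\ (\varepsilon/2)^n\,e^{-2nK^2}. \tag{4}$$

In a good cell, (2) holds as soon as

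$$(I+6\varepsilon)/K\le b\gamma. \tag{5}$$

Up to a constant, the terms of $\mathcal H$ that involve the cell add up to

$$KU-I\sigma+W,\qquad |W|\le n\varepsilon. \tag{6}$$

**Lemma 3.** *In a good cell, condition the Gibbs measure on all outside spins. For every $\beta\ge0$,*

$$\mathbb P(\Omega^\pm)\ge\frac v2\,e^{-2\beta(I+n\varepsilon)}. \tag{7}$$

*Moreover, as $\beta K\to\infty$ and $\beta\varepsilon\to0$ with $\beta I$ fixed, uniformly in the outside spins and the allowed couplings,*

$$\mathbb P(\Omega^\pm)\to\frac{e^{\pm\beta I}}{2\cosh\beta I}. \tag{8}$$

*Proof.* Let $\nu$ be the probability measure proportional to $e^{-\beta KU}$. Its density is at least as large on $\Omega$ as off it, so $\nu(\Omega)\ge v$. By Lemma 1, $\nu(\Omega^+)=\nu(\Omega^-)$. By (6), the conditional law has density proportional to $e^{\beta(I\sigma-W)}$ with respect to $\nu$, which gives (7). As $\beta K\to\infty$, $\nu$ concentrates on $\{U=0\}$, with equal weights for $\sigma=\pm1$. This gives (8). ∎

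## 4 Results

Unless stated otherwise, the positive constants $c$ and $C$ may depend on $\gamma$. They never depend on $L$, on the particular descent, or on how long it runs. The limits $t\to\infty$ and $L\to\infty$ may therefore be taken in either order.

**Inherent Structure Ensemble.** Lemmas 2 and 3 exhibit the mechanism. At any finite $T$, and to any prescribed accuracy, a positive density of bonds obeys

$$\Gamma_{ij}(T)\approx\tanh(J_{ij}/T).$$

After the quench, these bonds still behave as Ising bonds in equilibrium at the initial temperature.

**Theorem 1.** *Let $0<T<T'\le\infty$. A different descent may be used at each temperature.*

*(a) $D(T,T')\ge c(T,T')>0$. If $T\ge1$ and $T'\ge rT$ with $r>1$, then $D(T,T')\ge e^{-C(r)T^2}$.*

*(b) Given the couplings and one IS, there is a test that decides between $T$ and $T'$ with error probability at most $Ce^{-cN}$, where $c$ and $C$ also depend on $T,T'$.*

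*Proof.* Fix $r>1$ with $T'\ge rT$. We use cells with $(K,I,\varepsilon)=T\,(K_0,I_0,\varepsilon_0)$, chosen in three steps.

1. Take a trap $\Omega_1$ of accuracy $1/2$, with uniform probability $v$. Choose $I_0$ so large that $\alpha=(v/6)e^{-2I_0/r}$ satisfies $e^{-2I_0}\le\alpha/16$.
2. Take a second trap $\Omega_2$, of accuracy $\alpha/4$.
3. Choose $K_0$ large and $\varepsilon_0\le1/(2n)$ small, so that (5) holds for both traps and the error in (8) for $\Omega_2^+$ at temperature $T$ is below $\alpha/16$.

The numbers $K_0,I_0,\varepsilon_0,\alpha$ depend only on $r$ and $\gamma$. In a good cell, (8) at $T$ and (7) at $T'$ give

$$\mathbb P_T(\Omega_2^+)\ge1-\alpha/8,\qquad \mathbb P_{T'}(\Omega_1^-)\ge\alpha, \tag{9}$$

whatever the outside spins. Lemma 2 then implies

$$\langle\sigma^*\rangle_T\ge(1-\alpha/8)(1-\alpha/4)-\alpha/8\ge1-\alpha/2,\qquad\langle\sigma^*\rangle_{T'}\le1-\alpha .$$

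The $N$ translates of $B$ have distinct probes, so $D\ge\rho\alpha^2/12$. Together with (4), this proves (a).

For (b), place $\lfloor L/11\rfloor^3$ translates on a grid of spacing 11. No bond touches two of them, so they are good independently. Except with exponentially small probability, a fraction at least $\rho/2$ of them is good. Given the couplings and all other spins, the initial states of these good cells are independent.

The test answers $T'$ if the fraction of good cells with $\sigma^*<0$ exceeds $\alpha/2$. By Lemma 2, this fraction is at least the fraction starting in $\Omega_1^-$, and at most the fraction starting outside $\Omega_2^+$. Equation (9) and Hoeffding's inequality bound both errors. ∎

**Thermoremanent Magnetization.** From now on, let $\vartheta=\min(T,1)$.

**Theorem 2.** *For every finite $T$ and every $\eta>0$, a positive density of chiralities has $m_i^\mu(T)\ge1-4\eta$. Furthermore,*

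$$M(T)\ge c\,\vartheta^{\,n}e^{-CT^2}\quad(T<\infty),\qquad \Pi(T)\ge c_0(\gamma\vartheta)^n\quad(T\le\infty),$$

*where $c_0>0$ is an absolute constant.*

*Proof.* We may assume $\eta\le1/2$. Take a trap of accuracy $\eta$ and cells with parameters $T\,(K_0,0,\varepsilon_0)$. For $K_0$ large and $\varepsilon_0$ small, independently of $T$, (5) holds and (8) gives $\mathbb P_T(\Omega)\ge1-\eta$. By Lemma 2,

$$\langle\kappa(0)\kappa^*\rangle_T\ge(1-\eta)^3-\eta\ge1-4\eta .$$

With $\eta=1/8$ we get $M\ge\rho/12$, and (4) gives the first bound.

For the persistence, take accuracy $1/2$ and parameters $\vartheta\,(1,0,b\gamma/6)$. Then (5) holds. Since $\beta\vartheta\le1$, (7) gives $\mathbb P_T(\Omega)\ge ve^{-nb}$. Hence $\Pi\ge\rho\,ve^{-nb}/3$, and (4) completes the proof. ∎

The persistence bound is uniform on $1\le T\le\infty$. For SOR it decreases only as a power of $\lambda$.

**Inherent Structure Energy.** The same cells show that the total energy depends on $T$.

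**Theorem 3.** *For all $T\in(0,\infty]$, $E_\mathrm{IS}(T)-E_\mathrm{GS}\ge c\,\vartheta^{\,n+1}$. For $T\le1$, $E_\mathrm{IS}(T)-E_\mathrm{GS}\le6T+2T\log(2/T)$. In particular, $E_\mathrm{IS}$ is not constant on any interval $(0,T_1)$, even as $L\to\infty$.*

*Proof.* Use the grid of Theorem 1, a trap of accuracy $1/2$, and parameters $\vartheta\,(K_0,1,1/(4n))$ with $K_0$ large enough for (5). By (7), each good cell starts in $\Omega^-$ with probability at least $ve^{-3}/2$. It then ends with $\sigma^*\le-1/2$. By (6), replacing its spins by a configuration with $U=0$ and $\sigma=1$ lowers the energy by at least $3I/2-2n\varepsilon=\vartheta$. The gains of different cells add, which proves the lower bound.

For the upper bound, normalize the partition function $Z$ with the uniform probability measure. A descent never raises the energy, and relative entropy is nonnegative, so $\langle\mathcal H^*\rangle_T\le\langle\mathcal H\rangle_T\le-T\log Z$. Now restrict every spin to lie within distance $T$ of its value in a fixed ground state. This set has measure $(T^2/4)^N$, and on it $\mathcal H\le\min\mathcal H+2T\sum|J_{ij}|$. Insert this in $Z$ and use $\overline{|J_{ij}|}\le1$. ∎

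**Mean-Field Comparison.** We now turn to the model proposed in Ref. [3] as the mean-field counterpart. On the ball $|x|^2\le N$ of $\mathbb R^N$, let

$$H(x)=\sum_{p=3}^P\sqrt{a_p}\,N^{(1-p)/2}\langle G^{(p)},x^{\otimes p}\rangle,\qquad f(q)=\sum_pa_pq^p,$$

where the tensors $G^{(p)}$ have independent standard Gaussian entries. With $\phi(q)=f'(q)/q$, the dynamical temperature is given by $T_\mathrm{d}^2=\max_{0\le q\le1}(1-q)\phi(q)$. The initial point $x^0$ is drawn from the Gibbs measure on the sphere at $T>T_\mathrm{c}$, the range in which the free energy takes its annealed value.

Choose an orthonormal basis whose first vector is parallel to $x^0$. Let $G'$ collect the entries with at most one index different from 1, and let $G''$ be the rest. A minimizer $x(G,x^0)$ with values in the ball is *stable* if, for fixed $x^0$ and $G'$, it is Lipschitz in $G''$ with a constant independent of $N$, $x^0$ and $G'$. This includes gradient descent run for an $N$-independent time, after modification on an exponentially unlikely set of couplings [13].

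We use the following theorem of Huang and Sellke [13]. Consider a model in dimension $d$ with a polynomial mixture $\zeta$ of degrees at least 2 and a uniform field $h$. Put $u=0$ if $h=0$. Otherwise let $u\in(0,1)$ solve $\zeta'(u)+h^2=u\zeta''(u)$, with $u=1$ if there is no solution. Define

$$\mathrm{ALG}(\zeta,h)=\sqrt{u\,[\zeta'(u)+h^2]}+\int_u^1\sqrt{\zeta''(u')}\,du'.$$

For each $\varepsilon>0$, every algorithm with values in the ball and a bounded Lipschitz constant has energy per spin above $-\mathrm{ALG}-\varepsilon$. Some such algorithm reaches $-\mathrm{ALG}+\varepsilon$. Both statements hold with probability at least $1-e^{-cd}$ for large $d$.

For $0<m<1$, let $q_m$ minimize $f'(q)/(q-m^2)$ on $(m^2,1]$. It is unique, because $(q-m^2)f''(q)-f'(q)$ increases with $q$. Define

$$A(m)=\sqrt{(q_m-m^2)f'(q_m)}+\int_{q_m}^1\sqrt{f''(q)}\,dq,$$

extended by continuity to $[0,1]$. Then $E_\mathrm{alg}=-A(0)=-\int_0^1\sqrt{f''}$ is the usual algorithmic threshold [12, 13]. Finally, set

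$$\Phi_T(m)=\frac{f(m)}T+A(m),\qquad \frac1{T_*}=\inf_{0<m\le1}\frac{A(0)-A(m)}{f(m)}.$$

The function $-\Phi_T$ is an algorithmic version of the zero-temperature Franz-Parisi potential [14].

**Theorem 4.** *Let $T>T_\mathrm{c}$.*

*(a) The output of any stable minimizer satisfies $H(x)/N\ge-\Phi_T(|x\cdot x^0|/N)-o(1)$ in probability. Stable minimizers come arbitrarily close to $E_\mathrm{opt}(T)=-\max_m\Phi_T(m)$.*

*(b) If $T>T_*$, then $E_\mathrm{opt}=E_\mathrm{alg}$ and the only optimal overlap is $m=0$. If $T<T_*$, then $E_\mathrm{opt}<E_\mathrm{alg}$ and every optimal overlap is nonzero.*

*(c) $T_*\le T_\mathrm{d}$, with equality if and only if the model is pure.*

*Proof.* (a) We use planting [15]. Under the planted law, $x^0$ is uniform and

$$H(x)=\tilde H(x)-\beta Nf(x\cdot x^0/N),$$

where $\tilde H$ is a centered copy of $H$ independent of $x^0$. The shift affects only $G'$. The planted law has density $Z/\overline Z$ with respect to the true one, and $N^{-1}\log(Z/\overline Z)\to0$ in probability under the true law. An event that is exponentially unlikely under the planted law thus has vanishing true probability. We work under the planted law and discard such events. In particular, we may use the standard bound $|\nabla H|\le C\sqrt N$ on the ball.

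Condition on $x^0$ and $G'$. By Gaussian concentration, the overlap of the output is within $\varepsilon$ of its conditional mean. Round this mean to a point $m$ of a fixed $\varepsilon$-grid in $(-1,1)$. Project the output onto the convex slice

$$x=m\,x^0+\sqrt{1-m^2}\;y,\qquad y\perp x^0,\quad|y|^2\le N.$$

This changes the energy by $O(\sqrt\varepsilon)N$, and $y$ is Lipschitz in $G''$. Expanding in $y$,

$$H(x)=-\beta Nf(m)+\tilde H(mx^0)+g\cdot y+H''(y).$$

The second and third terms depend only on $G'$. For all grid points at once, $|\tilde H(mx^0)|\le\varepsilon N$ and $|g|/\sqrt N$ is within $\varepsilon$ of $h$, where $h^2=(1-m^2)f'(m^2)$. The last term is a mixed Hamiltonian with mixture

$$\zeta(u)=f\big(m^2+(1-m^2)u\big)-f(m^2)-h^2u .$$

The standardized coefficients of $H''$ are normalized linear combinations of disjoint sets of entries of $G''$. Condition also on the part of $G''$ orthogonal to these combinations. Then $y$ is a Lipschitz function of the coefficients of $H''$. Rotate $g$ onto the uniform direction, adjust its length, and rescale to dimension $N-1$. This costs $O(\varepsilon)N$ in energy, and the quoted theorem gives

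$$H(x)/N\ge-\beta f(m)-\mathrm{ALG}(\zeta,h)-O(\sqrt\varepsilon).$$

The substitution $q=m^2+(1-m^2)u$ turns $\mathrm{ALG}(\zeta,h)$ into $A(|m|)$. Since $f(m)\le f(|m|)$ and $\Phi_T$ is continuous, the lower bound follows.

Conversely, fix $m<1$ with $\Phi_T(m)$ close to its maximum, and run the algorithm of Ref. [13] on that slice. The required rotation depends only on $x^0$ and $G'$, so this minimizer is stable. Its energy per spin is within $O(\varepsilon)$ of $-\Phi_T(m)$.

(b) By the definition of $T_*$, if $T>T_*$ then $\Phi_T(m)<\Phi_T(0)$ for all $m>0$. If $T<T_*$, then $\Phi_T(m)>\Phi_T(0)$ for some $m$.

(c) Where $q_m<1$, the expression for $A$ is stationary in $q_m$. Elsewhere $q_m$ is constant. Hence $A'(m)=-m\sqrt{f'(q_m)/(q_m-m^2)}$. Put $\psi=-A'/f'$, $q=q_m$ and $r=m^2/q$. Then

$$A(0)-A(m)=\int_0^m\psi f',\qquad \psi(m)^2=\frac{\phi(q)\phi(r)}{\phi(m)^2}\cdot\frac1{(1-r)\phi(r)}. \tag{10}$$

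Since $m=\sqrt{qr}$ and $\phi$ has nonnegative coefficients, the first factor is at least 1 by the Cauchy-Schwarz inequality. The second is at least $T_\mathrm{d}^{-2}$. Thus $\psi\ge1/T_\mathrm{d}$, and $T_*\le T_\mathrm{d}$.

In a pure model the first factor equals 1. For small $m$ we have $r=(p-2)/(p-1)$, which maximizes $(1-r)\phi(r)$. So $T_*=T_\mathrm{d}$.

In a mixed model, let $wq^k$ be the lowest term of $\phi$. Since $qf''\ge2f'$, for small $m$ we have $q_m\le2m^2$, and so $r\ge1/2$. It follows that

$$\phi(r)\ge(1+c)\,wr^k,\qquad\phi(q)\ge wq^k,\qquad\phi(m)=wm^k\,[1+O(m)].$$

Therefore $\psi\ge(1+c')/T_\mathrm{d}$ on some interval $(0,m_0)$, with $c'>0$. By (10), $1/T_*\ge[1+c'f(m_0)/f(1)]/T_\mathrm{d}>1/T_\mathrm{d}$. ∎

## 5 Discussion

Theorems 1 and 2 decide between the two readings offered in Ref. [3]. In the sense defined in Sec. 2, the onset in the three-dimensional Heisenberg spin glass can only be a crossover. At no finite temperature does the quench forget either the temperature or the initial chiralities, however long it runs. This proves, for a finite-dimensional model with continuous spins, a form of the scenario $T_\mathrm{o}=\infty$ suggested numerically for other systems [5, 6].

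The result also bears on the choice of a mean-field model. Complete loss of memory at high temperature was one reason given in Ref. [3] for preferring the mixed $p$-spin model to the Sherrington-Kirkpatrick model. In three dimensions that loss is only approximate.

In the mixed $p$-spin model, by contrast, Theorem 4 gives an exact plateau for the best stable minimizers. For $T>\max(T_\mathrm{d},T_\mathrm{c})$, no stable minimizer goes below $E_\mathrm{alg}$, and any that keeps a nonzero overlap must stop strictly above it. Memory above $T_\mathrm{d}$, as reported in Ref. [4], can therefore occur only for a suboptimal minimizer. This agrees with the prediction that gradient flow is suboptimal in these mixtures [7].

Our results have several limits. The three-dimensional bounds come from very rare cells and are far below numerical resolution, so they do not conflict with the data of Ref. [3]. We prove that local IS energies depend on $T$ at all temperatures, but we do not exclude an exact cancellation in their sum at high $T$. Likewise, we control the mean square of the local chiral overlap, and neither its signed average nor the spin overlap. The growth of the relaxation times found in Ref. [3] is not addressed here.
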